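\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\PW}{\mathsf{PW}\langle 1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\textsc{#1}}

\title{The Optimal Exponent for Possible Winners in One-Dimensional\\ Spatial Voting with Truncated Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the possible winner problem when $m$ candidates are points on a line and each of $n$ voters is only known to lie in an interval. For rules that award points to the top $k$ candidates, Shachnai, Shavitt and Wiese gave an algorithm with running time $O(n^{3k^2+k+1}m^3)$. We lower this to $O(n^{9k/4+2+\eps}m^3)$ for every fixed score vector, and we identify the optimal exponent of $n$ up to an additive constant. For \emph{every} such rule other than $k$-approval it equals $\kappa k+O(1)$. Here $\kappa\le 9/4$ does not depend on the rule: it is the exponent of the acceptance problem for loop-free nondeterministic programs with a stack. This equivalence is unconditional, and $\kappa>0$ unless $q$-Clique on $N$ vertices can be solved in time $N^{o(q)}$. We also show that the problem is W[1]-hard in $k$, and we classify the rules with polynomial scores for which $k$ grows with $m$ and stays below $m^{1-\eps}$.
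\end{abstract}

\section{Introduction}

In one-dimensional spatial voting, candidates and voters are points on a line, and each voter ranks the candidates by their distance from her. The positions of the candidates are usually public, while a voter can often be located only up to an interval. Given these intervals and a scoring rule, the \emph{possible winner} problem $\PW$ asks whether the voters can be placed so that a designated candidate wins.

Imber et al.~\cite{imber} proved that $\PW$ is in P for all two-valued rules, and in particular for $k$-approval with arbitrary $k$. Shachnai, Shavitt and Wiese~\cite{ssw} then treated the \emph{$k$-truncated} rules, which give positive scores $s_1\ge\dots\ge s_k$ to the top $k$ candidates and nothing to the others. Their main theorem solves $\PW$ for these rules in time $O(n^{3k^2+k+1}m^3)$. For the Eurovision rule, where $k=10$, the exponent is $311$.

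This raises three questions. (1) How far can the exponent be lowered? (2) Is the problem fixed-parameter tractable in $k$, as it is in $m$? (3) Does the answer depend on the scores, so that some other truncated rules are as easy as $k$-approval? Table~\ref{tab} summarizes our answers.

\begin{table}[ht]
\centering
\begin{tabular}{@{}l|ll@{}}
\toprule
\textbf{$\PW$, truncated rules with $s_1>s_k$} & \textbf{Previous \cite{ssw}} & \textbf{This paper}\\
\midrule
Running time, fixed scores & $O(n^{3k^2+k+1}m^3)$ & $O(n^{9k/4+2+\eps}m^3)$ [Theorem~\ref{thm:alg}]\\
Optimal exponent of $n$ & at most $3k^2+k+1$ & $\kappa k\pm18$ [Theorem~\ref{thm:main}]\\
Parameter $k$ & in XP & W[1]-hard, even XALP-hard [Theorem~\ref{thm:param}]\\
$m^\eps\le k\le m^{1-\eps}$, polynomial scores & -- & NP-complete [Theorem~\ref{thm:growing}]\\
\bottomrule
\end{tabular}
\caption{Our results and the previous bounds. The constant $\kappa\le9/4$ is defined in Section~\ref{sec:pd}.}
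\label{tab}
\end{table}

First, we give an algorithm with exponent $\omega k+2+\eps$, where $\omega\le9/4$ is the exponent of matrix multiplication~\cite{omega,pass}. For Eurovision this is $24.5+\eps$. The algorithm is a matrix form of the recursion in~\cite{ssw}.

Our main result describes the best exponent $e(s)$ that any algorithm can attain for a score vector $s$. Let $\kappa$ be the best constant for which loop-free nondeterministic programs with $S$ bits of memory and a stack can be decided in time $2^{\kappa S}$, up to polynomial factors. We prove that, whenever $s_1>s_k$,
\[
\kappa\,(k-8)\;\le\; e(s)\;\le\;\max\{1,\ \kappa\,(k+4)\}.
\]
No complexity hypothesis is needed. Thus all these rules are equally hard, from truncated Borda to $(2,1,\dots,1,0,\dots,0)$, while for $k$-approval the exponent is bounded independently of $k$. For the lower bound we show that the scores of $k$ consecutive candidates can act as the registers of a computer, and that voters with long nested intervals can act as its stack.

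We do not determine the value of $\kappa$. Proving $\kappa>0$ would separate P from NP. However, $\kappa=0$ would give algorithms with running time $N^{o(q)}$ for $q$-Clique and $2^{o(N)}$ for satisfiability of CNF formulas of unbounded width.

Finally, the same reduction answers question (2) negatively unless FPT $=$ W[1]. It also gives a dichotomy when $k$ grows with $m$.

\subsection{Related Work}

Possible winners were introduced by Konczak and Lang~\cite{kl} for partial orders. In that model the problem is NP-complete for all pure scoring rules except plurality and veto~\cite{bd,br}. The spatial model with intervals is due to Imber et al.~\cite{imber}.

The algorithm of~\cite{ssw} builds on an exchange argument of Baptiste~\cite{baptiste}, and our Lemma~\ref{lem:split} is a version of that argument. For a fixed score vector, a finer count of the states in~\cite{ssw} already gives the exponent $3k+O(1)$. Evaluating such recursions by matrix multiplication goes back to Valiant~\cite{valiant}.

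Our programs are time-bounded auxiliary pushdown automata~\cite{cook}, the machines that define the class XALP~\cite{xalp}. Several programming ideas that we use are known. Packing many Boolean variables into a few large integers appears in the lower bounds of Fomin et al.~\cite{fomin} for integer programming. Searching for a $3q$-clique with a stack follows~\cite{abv,bcm}. Pushdown automata can be made oblivious~\cite{nr}; we need a version that adds little memory, and obtain it by standard tree balancing. The simulation of these programs by elections is new.

Lower bounds on exponents used to be stated under the Exponential Time Hypothesis or the $N^{\omega q/3}$ Clique hypothesis. Both were refuted in 2026 (see the accounts in~\cite{fischer,unified}), and we use neither. The weaker hypothesis that Clique has no $N^{o(q)}$ algorithm is not affected~\cite{note}. Proving an equivalence with a canonical problem is in the spirit of Lampis~\cite{lampis}.

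\section{Preliminaries}

\subsection{Partial Spatial Voting}

An instance of $\PW$ consists of candidates $c_1<\dots<c_m$, a closed interval for each of $n$ voters, and a candidate $c^*$. All coordinates are rational. A \emph{completion} places every voter in her interval. Voters rank the candidates by distance, and ties are broken by a fixed order common to all voters. We ask whether some completion gives $c^*$ a total score at least as high as that of every other candidate. Our results hold for every tie-breaking order.

\subsection{Truncated Rules}

A \emph{$k$-truncated} rule is given by integers $s_1\ge\dots\ge s_k>0$, where position $i$ earns $s_i$ points and later positions earn none. We may assume $\gcd(s_1,\dots,s_k)=1$. The vector $s$ is \emph{multi-valued} if $s_1>s_k$; otherwise the rule is $k$-approval. We write $[k]=\{1,\dots,k\}$.

For fixed $s$, let $e(s)$ be the infimum of all $c\ge1$ such that $\PW$ can be solved in time $n^c$ times a polynomial in $m$ and in the bit length of a coordinate.

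\subsection{Pushdown Programs}\label{sec:pd}

\begin{definition}
A \emph{pushdown program} has $S$ memory bits, initially $0$, a stack of bits, initially empty, and $T\ge S$ lines. A line does one of the following: it sets a bit to $0$, to $1$ or to a guessed value; jumps to a given later line if a given bit is $1$; pushes a bit; pops into a bit; or rejects. The program \emph{accepts} if some run passes the last line with an empty stack. We denote by $\kappa$ the infimum of all $c\ge0$ such that acceptance can be decided in time $2^{cS}T^{O(1)}$.
\end{definition}

A program with loops and a known bound on its number of steps can be unrolled into this form, with a number of lines polynomial in its length and in that bound.

\begin{lemma}\label{lem:kappa}
We have $\kappa\le\omega$. Moreover, one can construct in polynomial time
\begin{enumerate}
\item[(i)] for a graph on $N\ge 3q$ vertices, a program with $S=(q+1)\lceil\log_2N\rceil+O(1)$ that accepts if and only if the graph has a $3q$-clique;
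\item[(ii)] for a CNF formula on $N$ variables, a program with $S=N/2+O(1)$ that accepts if and only if the formula is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
For lines $p\le q$, consider the Boolean matrix of order $2^S$ that records which memory contents are connected by a run from $p$ to $q$ starting and ending with an empty stack. A nonempty run of this kind is a single line, a concatenation of two such runs, or such a run enclosed by a push and a pop. Hence $O(T^3)$ matrix products compute all these matrices, and $\kappa\le\omega$.

(i) The memory holds $q$ vertices and one spare vertex, and adjacency is tested by a decision tree. Guess a $q$-clique $C$ and push it twice. Overwrite the memory with a guessed $q$-clique $A$. Pop one copy of $C$, a vertex at a time, and check that each vertex is adjacent to all of $A$. Guess $q$ vertices one at a time, check each against $A$, and push it. Pop these vertices into the memory and check that they form a clique $B$. Finally pop the second copy of $C$ and check it against $B$.

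(ii) Guess the first half of the variables, and push for each clause whether they satisfy it. Then overwrite them with the second half, pop these bits, and check the clauses that remain.
\end{proof}

\section{Algorithms for $\PW$ with $k$-Truncated Rules}

\subsection{Cells and Splits}

For every $d$, the top $d$ candidates of a voter are consecutive. The number of candidates to their left equals the number of indices $i$ for which she ranks $c_{i+d}$ above $c_i$. Hence the midpoints $(c_i+c_{i+d})/2$ with $d\le k$ cut the line into $K=O(km)$ \emph{cells}, which are points and open intervals, such that the scores are constant on each cell. We call the top $k$ candidates of a cell its \emph{window}. From one cell to the next, the window stays or moves one step to the right.

Voter $j$ can use an interval $[l_j,r_j]$ of cells. We number the voters by nondecreasing $r_j$, and among equal values by $l_j$. Let
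\[
J(j,p,q)=\{j'\le j:\ p\le l_{j'}\le q\}.
\]
An \emph{assignment} of $J(j,p,q)$ places each of these voters in a cell of her interval that lies in $[p,q]$. Scores depend only on the number of voters in each cell.

\begin{lemma}\label{lem:split}
Let $j\in J(j,p,q)$. For every assignment of $J(j,p,q)$ there is one with the same cell counts in which either voter $j$ is in cell $q$, or for some $t\in[p,q-1]$ all voters of $J(j,p,t)$ are in $[p,t]$ and all voters of $J(j,t+1,q)$ are in $[t+1,q]$.
\end{lemma}

\begin{proof}
Among the assignments with these counts, take one in which the cell $t$ of voter $j$ is largest, and suppose $t<q$. If a voter $j'$ with $l_{j'}\le t$ were in a cell $t'>t$, then $t'\le r_{j'}\le r_j$. We could then exchange $j$ and $j'$, contradicting the choice of $t$. Voters with $l_{j'}>t$ are to the right of $t$ in any case.
\end{proof}

\subsection{A Matrix Algorithm}

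Let $\mathcal V$ be the set of sums of at most $n$ entries of $s$, with repetition. Its size is $V\le\min\{ns_1+1,\binom{n+k}{k}\}$. Fix a target score $M\in\mathcal V$ for $c^*$. A candidate \emph{passes} if her score is at most $M$, and exactly $M$ in the case of $c^*$.

We scan the cells from left to right. A \emph{state} is a vector in $\mathcal V^k$ that lists the scores collected so far by the current window. Let $A_t$ be the Boolean matrix on states that adds the scores of one voter in cell $t$. Let $N_t$ be the matrix that moves from cell $t$ to cell $t+1$. If the window stays, $N_t$ is the identity. Otherwise it drops the leftmost entry, provided that this candidate passes, and appends a $0$.

A completion with $n_t$ voters in cell $t$ makes $c^*$ a winner with score $M$ if and only if $A_1^{n_1}N_1\cdots N_{K-1}A_K^{n_K}$ takes the zero state to a state whose $k$ candidates all pass.

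\begin{theorem}\label{thm:alg}
For constant $k$ and every $\eps>0$, $\PW$ under a $k$-truncated rule can be solved with $O(nm^3V^{\omega k+1+\eps})$ operations. This is $O(n^{\omega k+2+\eps}m^3)$ for a fixed score vector, and $O(n^{\omega k^2+k+1+\eps}m^3)$ if the scores depend arbitrarily on $m$.
\end{theorem}

\begin{proof}
Let $F(j,p,q)$ be the entrywise OR of $A_p^{n_p}N_p\cdots N_{q-1}A_q^{n_q}$ over all assignments of $J(j,p,q)$. Then $F(0,p,q)=N_p\cdots N_{q-1}$, and $F(j,p,q)=F(j-1,p,q)$ if $l_j\notin[p,q]$. Otherwise
\[
F(j,p,q)=F(j-1,p,q)\,A_q\ \vee\ \bigvee_{t=p}^{q-1}F(j,p,t)\,N_t\,F(j,t+1,q),
\]
where the first term is omitted if $r_j<q$. Indeed, every term on the right comes from assignments of $J(j,p,q)$, and by Lemma~\ref{lem:split} all cell counts are covered. We read the answer from $F(n,1,K)$. For each of the $V$ values of $M$, this takes $O(nK^3)$ products of matrices of order $V^k$.
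\end{proof}

\subsection{Reduction from $\PW$ to Pushdown Programs}

\begin{lemma}\label{lem:toprog}
For fixed $s$, an instance of $\PW$ can be turned into an equivalent pushdown program with $S=(k+4)\log_2n+O(\log m)$ and $T=(m\log 2n)^{O(1)}$. This takes time $n^{1+o(1)}$ times a polynomial in $m$ and in the bit length of a coordinate.
\end{lemma}

\begin{proof}
The program guesses $M$, keeps the current state in memory, calls $\op{Place}(n,1,K)$, and tests the last window. The procedure $\op{Place}(j,p,q)$ is as follows.
\begin{itemize}
\item If $p=q$, add the scores of $|J(j,p,p)|$ voters in cell $p$.
\item Otherwise guess $0\le j'\le j$ and $t\in[p,q-1]$. Check that all voters of $J(j,p,q)\setminus J(j',p,q)$ can use cell $q$, and let $\nu$ be their number. Call $\op{Place}(j',p,t)$, apply $N_t$, call $\op{Place}(j',t+1,q)$, and add the scores of $\nu$ voters in cell $q$.
\end{itemize}
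Every run describes an assignment. Conversely, given an assignment, apply Lemma~\ref{lem:split} repeatedly, removing the last voter whenever she is in cell $q$. We stop when a split occurs or no voter is left, and this determines $j'$ and $t$ (in the second case $t$ is arbitrary). By induction, all cell counts of assignments arise in some run.

The call tree has $K$ leaves, and pending arguments are kept on the stack. Voters with the same interval of cells are consecutive and form at most $K^2$ groups, whose boundaries we write into the program. So the check and the count take $O(K^2)$ comparisons and additions, which are done in place, bit by bit. The memory holds the $k$ entries of the state, the four numbers $M,j,j',\nu$, and $O(\log m)$ further bits. Every run has $(m\log 2n)^{O(1)}$ steps.
\end{proof}

\section{Reduction from Pushdown Programs to $\PW$}\label{sec:lower}

Throughout this section $s$ is multi-valued and $k\ge9$. Put $s_{k+1}=0$, $\delta_d=s_d-s_{d+1}$ and $\delta=\delta_k=s_k$. Let $a<k$ be the least index with $\delta_a>0$, so that $s_1=\dots=s_a>s_{a+1}$.

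We first show how to give each candidate an arbitrary capacity. We use this to simulate a register machine, then programs with counters, and finally pushdown programs.

\subsection{Capacities}

We put $c_u=2^u$ and identify each candidate with her index $u$. The midpoints of the pairs $u<j$ are distinct, and they are ordered first by $j$ and then by $u$. So as a voter moves to the right, candidate $j$ climbs through the ranking $j-1,j-2,\dots,1$ one position at a time, and she reaches the top before $j+1$ starts to climb.

For $r\in[k]$, let $B(j,r)$ be the \emph{ballot} with window $W_j=\{j-k+1,\dots,j\}$ that has $j$ in position $r$ and the rest of $W_j$ in decreasing order. The voter meets the ballots
\[
B(k,1),\ B(k+1,k),\ \dots,\ B(k+1,1),\ B(k+2,k),\ \dots,\ B(m,1)
\]
consecutively. At a midpoint she casts one of the two neighboring ballots. Hence every interval of this sequence is the set of options of some voter, whatever the tie-breaking order. Consecutive ballots differ as follows.
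\begin{itemize}
\item Going from $B(j,d+1)$ to $B(j,d)$, with $d<k$, moves $\delta_d$ points from $j-d$ to $j$.
\item Going from $B(j-1,1)$ to $B(j,k)$ moves $\delta$ points from $j-k$ to $j$.
\end{itemize}

\begin{lemma}\label{lem:cap}
Suppose we are given voters who can give points only to candidates in $I=\{k+1,\dots,m-k\}$, and an integer $\hat b_u$ for each $u\in I$. We can add $(ms_1)^{O(1)}(1+\sum_u|\hat b_u|)$ voters with fixed ballots so that $c^*=m-k+1$ is a possible winner if and only if the given voters can be placed so as to give at most $\hat b_u$ points to each $u\in I$.
\end{lemma}

\begin{proof}
Let $\Sigma=s_1+\dots+s_k$ and $L=1+mks_1\sum_u|\hat b_u|$. Put $2L$ voters on each ballot $B(j,r)$ with $k<j\le m$, and $L$ voters on $B(k,1)$. By translation invariance, each candidate in $I\cup\{c^*\}$ gets $M=2Lk\Sigma$ points, and later candidates get at most $M$. A candidate $u\le k$ lacks the $2L\Sigma$ points that the ballots $B(u,\cdot)$ would contribute and gains at most $L\Sigma$ from $B(k,1)$. So she gets at most $M-L\Sigma$.

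Let $u\in I$ and $d\in[k]$. By moving one voter to a neighboring ballot for each of $u,u-d,u-2d,\dots$ that exceeds $k$, we can change the score of $u$ by $\pm\delta_d$. The only other score that changes belongs to a candidate in $[k]$. Since $\gcd(\delta_1,\dots,\delta_k)=1$, there are integers with $\sum_d\lambda_d\delta_d=1$. Reducing $\lambda_1,\dots,\lambda_{k-1}$ modulo $\delta$ gives $|\lambda_d|\le s_1$ for all $d$.

Hence fewer than $L$ moves bring each $u\in I$ to the score $M-\hat b_u$. No ballot runs out of voters, $c^*$ keeps $M$ points, and every other candidate outside $I$ has at most $M$ points.
\end{proof}

\subsection{A Register Machine}

The machine has integer registers $\rho_1,\dots,\rho_k$, initially $0$. We call $\rho_k$ the \emph{accumulator}. Fix a set $\mathcal R\subseteq[k]$ of five \emph{reserved} indices that contains $1,a,a+1,k-1,k$. Name the three elements of $\mathcal R\setminus\{a,k\}$ by $g,f_0,f_1$. The \emph{guard} $\rho_g$ is always $0$ and is not available to programs. Define
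\[
\varphi_i(h)=\lceil hs_i/\delta\rceil,\qquad \psi(y)=\lceil y\delta_a/\delta\rceil .
\]
A machine program is a sequence of the following instructions, where $i\ne k$ in \op{Store} and \op{Load}.
\begin{itemize}
\item $\op{Adjust}(i,c,z)$: set $\rho_i:=\min(\rho_i+c,z)$.
\item $\op{Transfer}$: choose $y\ge0$ and move $\psi(y)$ from $\rho_a$ to $\rho_k$.
\item $\op{Store}(i)$: choose $0\le h\le\rho_k$, and set $\rho_k:=h$ and $\rho_i:=\varphi_i(h)$.
\item $\op{Load}(i)$: choose $h\ge0$ with $\varphi_i(h)\le\rho_i$, and set $\rho_k:=h$.
\item $\op{Link}$: choose $h\in\{0,1\}$ with $h\le\rho_k$, set $\rho_k:=h$, and set the other reserved registers to $0$.
\end{itemize}
The \op{Link} instructions are matched like brackets, and the choice at an opening \op{Link} may not exceed the choice at its partner. After each instruction, any register may \emph{lose} an arbitrary amount. A \emph{run} is an execution in which no register becomes negative. It is \emph{$H$-bounded} if nothing is lost and all registers and choices are at most $H$.

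\begin{lemma}\label{lem:machine}
Consider a machine program with $T$ instructions whose constants are at most $H\ge1$ in absolute value, and let $m\ge5kT+4k$. We can construct an instance of $\PW$ with $m$ candidates and $H(ms_1)^{O(1)}$ voters with the following properties. If the program has an $H$-bounded run, then $c^*$ is a possible winner. If $c^*$ is a possible winner, then the program has a run.
\end{lemma}

\begin{proof}
\emph{Tracks and carriers.} Track $i\in[k]$ consists of the candidates congruent to $-i$ modulo $k$. Every window contains exactly one candidate of each track. Instruction number $\tau$ has the \emph{center} $j=5k\tau$ and the \emph{block} $\{j-3k+1,\dots,j+2k\}$.

For each candidate $u$ in a block we create $z_u$ \emph{carriers}, which are voters with the two options $B(u+k-1,1)$ and $B(u+k,k)$. Apart from a fixed contribution, a carrier gives $\delta$ points either to $u$ or to $u+k$. Let $x_u$ be the number of those who choose $u$. Let $\ell_u\ge0$ be the \emph{load} on $u$, that is, the points she gets from the voters introduced below. By Lemma~\ref{lem:cap}, with the fixed contributions included in $\hat b_u$, we can impose
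\begin{equation}\label{eq}
\delta x_u+\ell_u\le\delta x_{u-k}+b_u,\qquad 0\le x_u\le z_u\qquad(u\in I)
\end{equation}
for integers $b_u$ of our choice. The value of $\rho_i$ after an instruction will be $x_u$ for the last candidate $u$ of track $i$ in its block.

\emph{The blocks.} Outside the blocks $b_u=z_u=0$. Inside them the defaults are $b_u=0$ and $z_u=2Hs_1$. The block with center $j$ departs from the defaults as follows. We write $L_j=B(j-1,1)$ and $R_j=B(j+k,k)$.
\begin{itemize}
\item $\op{Adjust}(i,c,z)$: set $b_u=\delta c$ and $z_u=z$ for $u=j+k-i$.
\item $\op{Transfer}$: add $H$ voters with the options $B(j,a+1)$ and $B(j,a)$. Each gives $\delta_a$ points to $j-a$ or to $j$, apart from a fixed contribution that we do not count as load. Set $b_j=\delta_aH+\delta-1$.
\item $\op{Store}$ and $\op{Load}$: add $H$ voters with the interval from $L_j$ to $R_j$. Set $z_{j-k}=z_j=0$ and $b_{j+k}=\delta H$. For \op{Load}, set also $b_{j-k}=\delta H$. On each track $i<k$, set
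\[
(b_{j-i},\,b_{j+k-i})=
\begin{cases}
(0,\ Hs_i+\delta-1)&\text{if the instruction is }\op{Load}(i),\\
(Hs_i,\ Hs_i+\delta-1)&\text{if it is }\op{Store}(i),\text{ and then also set }z_{j-i}=0,\\
(Hs_i,\ \delta-1)&\text{otherwise.}
\end{cases}
\]
\item $\op{Link}$: set $z_{j-2k}=1$, $z_{j-k}=z_j=0$ and $b_{j+k}=\delta$. On each track $i<k$, set $(b_{j-i},b_{j+k-i})=(s_i,\delta-1)$. On each reserved track $i<k$, set $z_u=0$ for all $u\ne j-i$ in the block.
\end{itemize}
For each matched pair of \op{Link} blocks with centers $j<j'$ we add two \emph{link voters}. The \emph{outer} one has the interval from $L_j$ to $R_{j'}$, and the \emph{inner} one has the interval from $R_j$ to $L_{j'}$.

We call the blocks of \op{Store}, \op{Load} and \op{Link} \emph{shift blocks}. On track $g$ we set $z_u=0$, except for $u=j-g$ in shift blocks. The total number of voters is $H(ms_1)^{O(1)}$.

\emph{Where the voters can be.} Suppose that \eqref{eq} holds. In a shift block we have $\ell_j=0$. Every ballot strictly between $L_j$ and $R_j$ has $j$ in its window. So each of the $H$ voters of a \op{Store} or \op{Load} block casts $L_j$ or $R_j$.

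A link voter gives at least $\delta$ points to some candidate of track $g$. By \eqref{eq}, this candidate is $j-g$ or $j+k-g$ for a shift block with center $j$. Adding the constraints of these two candidates gives
\begin{equation}\label{eq:guard}
\ell_{j-g}+\ell_{j+k-g}\le Hs_g+\delta-1,
\end{equation}
with $1$ in place of $H$ for a \op{Link} block. In a \op{Store} or \op{Load} block, its own voters already contribute $Hs_g$. So the block is a \op{Link} block, and the window of the link voter lies strictly between $j-2k$ and $j+2k$.

In this range, the only candidates of the reserved tracks $1$ and $k-1$ that can take any load are $j-1$, $j+k-1$, $j-k+1$ and $j+1$. The window also avoids $j$. It is therefore $W_{j-1}$ or $W_{j+k}$.
\begin{itemize}
\item Suppose the ballot is $B(j-1,r)$. We have $\ell_{j-1-a}\le s_{a+1}$. If $a+1<k$, this holds because track $a+1$ is reserved. If $a+1=k$, it holds because $z_{j-2k}=1$. Since $s_a>s_{a+1}$, candidate $j-1-a$ is not in position $a$, so $r\le a$. The ballot then gives the same scores as $L_j$.
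\item Suppose the ballot is $B(j+k,r)$. Since $\ell_{j+k}\le\delta$, we have $s_r=s_k$. The ballot then gives the same scores as $R_j$.
\end{itemize}
Either way the voter contributes $s_g\ge\delta$ to \eqref{eq:guard}, so each \op{Link} block hosts at most one link voter.

Now consider a pair $j<j'$. By induction on the nesting, the \op{Link} blocks strictly between $j$ and $j'$ are occupied by the voters of their own pairs. So one of the two voters of this pair is in block $j$ and the other is in block $j'$. Put $h=1$ for a \op{Link} block if its voter has the left window, and $h=0$ otherwise. If $h=1$ at $j$, then this voter is the outer one. The inner one is then in block $j'$, where she can reach only the left window, so $h=1$ at $j'$. Conversely, the value pairs $(0,0)$, $(0,1)$ and $(1,1)$ can all be realized with the ballots $L_j,R_j,L_{j'},R_{j'}$.

\emph{What the blocks compute.} We now know all the loads. At a candidate with default values and no load, \eqref{eq} says $x_u\le x_{u-k}$. The block of \op{Adjust} is immediate.

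In a \op{Transfer} block, let $y$ voters choose $j-a$. Then \eqref{eq} says $x_{j-a}\le x_{j-a-k}-\psi(y)$ and $x_j\le x_{j-k}+\psi(y)$.

In a shift block, let $h$ voters be on the left, and read $H$ as $1$ for \op{Link}. The loads are $\ell_{j-i}=hs_i$ for $i\le k$, $\ell_{j+k-i}=(H-h)s_i$ for $i<k$, and $\ell_{j+k}=(H-h)\delta$. On track $k$ we get $x_{j+k}\le h$ and, except for \op{Load}, $h\le x_{j-2k}$. On a track $i<k$, write $x,x',x''$ for $x_{j-k-i},x_{j-i},x_{j+k-i}$. In the three cases of the construction, \eqref{eq} says
\[
\begin{array}{lll}
\op{Load}(i):& x'\le x-\varphi_i(h), & x''\le x'+\varphi_i(h);\\
\op{Store}(i):& x'=0, & x''\le\varphi_i(h);\\
\text{otherwise}:& x'\le x+\lfloor(H-h)s_i/\delta\rfloor,\quad & x''\le x'-\lfloor(H-h)s_i/\delta\rfloor .
\end{array}
\]
Together with $0\le x_u\le z_u$, these are the rules of the machine, with losses. So a solution of \eqref{eq} yields a run.

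Conversely, given an $H$-bounded run, place the voters according to its choices, and take each $x_u$ as large as these inequalities and $z_u$ allow. This reproduces the run. No value exceeds $H+Hs_1$, so the default $z_u$ never binds.
\end{proof}

\subsection{Counter Programs}

A \emph{counter program} acts on a vector $X$ of counters, initially $0$. A step $(w^0,w^1,z)$, given by three integer vectors with $z\ge0$, picks a bit $\beta$ and sets $X:=\min(X+w^\beta,z)$ coordinatewise. Some steps are marked as \emph{borrow} steps, which add $\beta$ to $X_1$, or as \emph{repay} steps, which subtract $\beta$ from $X_1$. These are matched like brackets, and the bit of a repay step must be at least the bit of its borrow step. The program accepts if the bits can be picked so that no counter becomes negative.

\begin{lemma}\label{lem:counter}
Consider a counter program with $p\le k-5$ counters, $T$ steps, and numbers at most $D\ge1$ in absolute value. It can be turned into a machine program with $O(pT\log(Ds_1))$ instructions and constants at most $H=4Ds_1^2$ in absolute value. If the counter program accepts, the machine program has an $H$-bounded run. If the machine program has a run, the counter program accepts.
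\end{lemma}

\begin{proof}
The \emph{content} of a register $i<k$ is $\xi_i=\max\{h:\varphi_i(h)\le\rho_i\}$. Since $\varphi_i$ is strictly increasing, $\op{Store}(i)$ gives $\xi_i\le\rho_k$ and $\op{Load}(i)$ gives $\rho_k\le\xi_i$, and equality can be attained in both. We index the counters by unreserved registers, and we keep $\delta_aX_i$ as the content of register $i$. The registers $f_0,f_1$ are \emph{flags}, and a flag is \emph{on} if its content is positive. Note that \op{Adjust} can cap a register or set it to a constant. We use two macros.

\emph{Coin.} Set $\rho_k:=0$ and $\rho_a:=\psi(1)$; \op{Transfer}; $\op{Store}(f_1)$; set $\rho_k:=0$; \op{Transfer}; $\op{Store}(f_0)$. The first transfer moves either nothing or all of $\rho_a$. Let $\beta=0$ or $\beta=1$ accordingly. In every run $f_{1-\beta}$ ends up off. For either value of $\beta$ there is a run without losses in which $f_\beta$ ends up on.

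\emph{Conditional addition} $\op{Add}(f,i,c)$, for $0\le c\le2D$. Let $E=2\delta_aD$.
\begin{enumerate}
\item $\op{Load}(f)$.
\item Repeat $\lceil\log_{3/2}E\rceil$ times: $\op{Store}(a)$; \op{Transfer}; cap $\rho_k$ at $E$.
\item $\op{Store}(a)$; cap $\rho_a$ at $\delta_ac$; $\op{Load}(i)$; \op{Transfer}; $\op{Store}(i)$.
\end{enumerate}
In every run $\xi_i$ grows by at most $\delta_ac$. If $f$ is off, then every value stored in $\rho_a$ is $0$, so $\xi_i$ does not grow.

If $f$ is on, then $\xi_i$ can grow by exactly $\delta_ac$. To see this, let $\rho_k=h\ge1$ in step 2, and choose $y=\lfloor hs_1/\delta_a\rfloor$. This is allowed because $s_a=s_1$ gives $\psi(y)\le\varphi_a(h)$. Since $s_1\ge\delta_a$, we have $y\ge hs_1/(2\delta_a)$, and so $\psi(y)\ge h/2$. Hence $\rho_k$ reaches $E$. In step 3 we then have $\rho_a=\delta_ac=\psi(\delta c)$, and we transfer all of it.

\emph{The steps.} An ordinary step $(w^0,w^1,z)$ runs the coin and then, with $\Delta=D$, the following update for each counter $i$:
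\[
\op{Add}(f_0,i,\Delta+w^0_i);\quad \op{Add}(f_1,i,\Delta+w^1_i);\quad \op{Load}(i);\quad \op{Adjust}(k,-\delta_a\Delta,\delta_az_i);\quad \op{Store}(i).
\]
A repay step does the same and ends with $\op{Load}(f_1)$ and a closing \op{Link}. The choice at this \op{Link} is at most $\beta$ and can equal $\beta$. A borrow step sets $\rho_k:=1$, executes an opening \op{Link} whose choice is its bit $\beta$, executes $\op{Store}(f_1)$, and runs the update with $\Delta=0$. Here $f_0$ is off, which is harmless because $w^0=0$.

Any machine run thus defines bits that respect the borrow and repay condition. By induction $0\le\xi_i\le\delta_aX_i$ after every step, so the counter program accepts. Conversely, accepting bits give a run without losses in which $\xi_i=\delta_aX_i$ after every step. In this run the contents of counters and flags are at most $3\delta_aD$, and the values in step 2 are at most $2Es_1$. So the run is $H$-bounded.
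\end{proof}

\subsection{Simulating Pushdown Programs}

A \emph{straight-line program} has memory bits, a stack, and no jumps. Each instruction guesses a new value for a bit, asserts a clause over the memory bits, pushes a bit, or pops into a bit. Its pushes and pops form a balanced bracket word.

\begin{lemma}\label{lem:pack}
A straight-line program with $S$ bits and $T\ge S$ instructions can be turned into an equivalent counter program with at most $\min(k-5,S+3)$ counters, $O(ST)$ steps, and numbers of absolute value $O(2^{S/(k-8)}T)$.
\end{lemma}

\begin{proof}
Append instructions that reset all bits to $0$. Pack the memory into $p=\min(k-8,S)$ counters with $L=\lceil S/p\rceil$ binary digits each. We use three more counters: the work counter $X_1$, a scratch counter $Y$, and a balance $Z$.

Let $Q=(p+1)2^L+S$. The first step adds $Q$ to $Z$, and the last step subtracts $Q$ from $Z$. Every other step, except for borrowing and repaying, subtracts from $Z$ the total that it adds to the other counters. All caps equal $Q+T$, except that a \emph{zero test} is a cap $0$.

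Between the first and the last step, the sum of the counters can change only through a cap that cuts a value, or through a borrow and repay pair. Neither increases the sum, and the last step needs $Z\ge Q$. So in an accepting run no cap cuts a value, and every repay bit equals its borrow bit. In particular, a zero test is passed only by the value $0$.

A \emph{sweep} treats each memory counter $X$ in turn. For $t=0,\dots,L-1$, it picks a bit $\beta_t$ and moves $2^t\beta_t$ from $X$ to $Y$, and then it tests $X=0$. It moves the value back in the same way and tests $Y=0$. Binary expansions are unique, so the $\beta_t$ are the digits of $X$. The step that picks $\beta_t$ may also add $\beta_t$ or $1-\beta_t$ to $X_1$. The instructions are simulated as follows.
\begin{itemize}
\item \emph{Guess.} In a sweep, do not add the old digit to $Y$, and insert a step that adds $0$ or $2^t$ to $Y$.
\item \emph{Assert.} In a sweep, add the number of true literals to $X_1$. Subtract $1$, make $S$ optional decrements, and test $X_1=0$.
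\item \emph{Push a bit $b$.} In a sweep, add $1-b$ to $X_1$. Borrow, subtract $1$, and test $X_1=0$. This forces the borrow bit to be $b$.
\item \emph{Pop.} Guess the new bit $b$, and add it to $X_1$ in a sweep. Repay and test $X_1=0$. This forces the repay bit to be $b$.
\end{itemize}
So accepting runs of the counter program give accepting runs of the straight-line program. Conversely, in a faithful simulation the counters other than $Z$ sum to at most $Q$ and end at $0$. Also $0\le Z\le Q+T$ throughout, so the counter program accepts.
\end{proof}

It remains to fix the order of pushes and pops in advance.

\begin{lemma}\label{lem:universal}
One can construct a balanced bracket word $U_r$ of length $O(8^r)$ from which every balanced word with fewer than $2^r$ pairs is obtained by deleting matched pairs.
\end{lemma}

\begin{proof}
The decomposition $w=(w_1)w_2$ makes a balanced word a binary tree with one node per pair. A \emph{context} is such a tree with one empty subtree replaced by a hole. Let $U_0$ be empty, let $C_0$ be a bare hole, and define
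\[
U_{r+1}=C_r\big[(U_r)U_r\big],\qquad C_{r+1}[\,\cdot\,]=C_r\big[(U_{r+1})\,(C_r[\,\cdot\,])\,U_{r+1}\big].
\]
The lengths are $O(8^r)$. We show by induction that $U_r$ yields all words, and $C_r$ all contexts, with fewer than $2^r$ pairs. Since $U_{r+1}$ yields $U_r$ and $C_{r+1}$ yields $C_r$, we need only consider between $2^r$ and $2^{r+1}-1$ pairs.

Take a lowest node whose subtree has at least $2^r$ pairs; in a context, take the lowest such node on the path to the hole. Removing this subtree leaves a context with fewer than $2^r$ pairs. In a word, both children of the node have fewer than $2^r$ pairs, so $U_{r+1}$ yields the word. In a context, the subtree is $(C)w$ or $(w)C$, where the context $C$ has fewer than $2^r$ pairs and the word $w$ has fewer than $2^{r+1}$. Both forms are obtained from $(U_{r+1})(C_r[\,\cdot\,])U_{r+1}$.
\end{proof}

\begin{lemma}\label{lem:oblivious}
A pushdown program with $S$ bits and $T\ge2$ lines can be turned into an equivalent straight-line program with $S+O(\log T)$ bits and $T^{O(1)}$ instructions.
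\end{lemma}

\begin{proof}
A straight-line program can perform any nondeterministic update of $w$ bits, using $w$ auxiliary bits and $O(4^w)$ instructions. It guesses the new values, excludes each forbidden pair of old and new values by a clause, and copies the new values back by guessing and asserting equality. We add the number of the current line, a flag and a buffer bit to the memory. An update of these and of one memory bit takes $T^{O(1)}$ instructions.

To \emph{advance}, go through all lines other than pushes and pops in order, and execute each one if it is the current line. Jumps go forward, so this runs the program up to its next stack operation or its end.

Take $U_r$ with $2^{r-1}\le T<2^r$, and treat its letters in order. For an opening bracket, advance and guess the flag. If the flag is $1$, assert that the current line is a push, copy its bit to the buffer, and go to the next line. In either case push the flag and the buffer. For a closing bracket, advance and pop the buffer and the flag. If the flag is $1$, assert that the current line is a pop, copy the buffer to its bit, and go to the next line. At the end, advance and assert that the last line has been passed.

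The operations with flag $1$ come in matched pairs, so an accepting run gives an accepting run of the original program. The converse follows from Lemma~\ref{lem:universal}.
\end{proof}

We now combine the reductions.

\begin{theorem}\label{thm:sim}
There is an absolute constant $C$ with the following property. Let $s$ be a multi-valued $k$-truncated vector with $k\ge9$, consider a pushdown program with $S$ bits and $T$ lines, and let $m\ge k(2T\log_2s_1)^C$. Then there is an instance of $\PW$ under $s$ with $m$ candidates, coordinates of $O(m)$ bits, and
\[
n\le2^{S/(k-8)}(ms_1)^C
\]
voters, in which $c^*$ is a possible winner if and only if the program accepts. Its distinct intervals and their multiplicities can be computed in time polynomial in $m$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:oblivious} and~\ref{lem:pack} give an equivalent counter program with $T^{O(1)}$ steps and counters, and with numbers at most $D=2^{S/(k-8)}(2T)^{O(1)}$. Lemma~\ref{lem:counter} turns it into a machine program with $(2T\log_2 s_1)^{O(1)}$ instructions, since $S\le T$. Apply Lemma~\ref{lem:machine} with $H=4Ds_1^2$. There are $m^{O(1)}$ distinct intervals, and all numbers in the construction have $m^{O(1)}$ bits.
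\end{proof}

\section{The Optimal Exponent and Hardness Results}

\begin{theorem}\label{thm:main}
For every multi-valued $k$-truncated score vector $s$,
\[
\kappa\,(k-8)\le e(s)\le\max\{1,\ \kappa\,(k+4)\}.
\]
In particular $|e(s)-\kappa k|\le18$. Moreover, for every $c>\kappa$, the $3q$-Clique problem can be solved in time $O(N^{cq+d})$ with $d$ independent of $q$, and CNF satisfiability can be solved in time $2^{cN/2}$ times a polynomial in the length of the formula.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:toprog}, an algorithm for pushdown programs with running time $2^{cS}T^{O(1)}$ gives $e(s)\le\max\{1,c(k+4)\}$. This proves the upper bound.

The lower bound is trivial for $k\le8$. For $k\ge9$, take an algorithm for $\PW$ with exponent $c\ge1$, and apply it to the instance of Theorem~\ref{thm:sim} with $m=T^{O(1)}$. This decides pushdown programs in time $2^{cS/(k-8)}T^{O(1)}$, so $\kappa\le c/(k-8)$. The remaining claims follow from Lemma~\ref{lem:kappa} and $\omega\le9/4$.
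\end{proof}

Next we let $k$ be a parameter. The class XALP~\cite{xalp} consists of the problems with input $x$ and parameter $\ell$ that a nondeterministic Turing machine with a stack decides in time $f(\ell)|x|^{O(1)}$ and work space $f(\ell)\log|x|$, for a computable function $f$. The stack does not count as work space.

\begin{theorem}\label{thm:param}
Fix any computable choice of a multi-valued $k$-truncated vector for each $k\ge9$. Then $\PW$ parameterized by $k$ is W[1]-hard and XALP-hard under FPT reductions. If the numbers of voters with each interval are written in binary, then $\PW$ is NP-complete for every fixed multi-valued vector with $k\ge9$.
\end{theorem}

\begin{proof}
For $3q$-Clique, use Lemma~\ref{lem:kappa}(i) and Theorem~\ref{thm:sim} with $k=q+9$, so that $2^{S/(k-8)}=O(N)$. For a problem in XALP, write $x$ into the machine and unroll it. This gives a pushdown program with $S\le f'(\ell)\log_2|x|$ and $T\le f'(\ell)|x|^{O(1)}$ for a computable integer function $f'$. Take $k=f'(\ell)+8$, so that $2^{S/(k-8)}\le|x|$.

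With binary multiplicities, Lemma~\ref{lem:kappa}(ii) and Theorem~\ref{thm:sim} give a polynomial reduction from satisfiability. A certificate lists how many voters with each interval lie in each cell.
\end{proof}

Finally we let the rule depend on the number of candidates. Two-valued rules are always tractable~\cite{imber}, so only the multi-valued case remains.

\begin{theorem}\label{thm:growing}
Consider a scoring rule that is computable in time $m^{O(1)}$ and has scores at most $m^{O(1)}$. Suppose that for all large $m$ its vector is multi-valued and $k(m)$-truncated, where $k(m)$ is nondecreasing and $k(m)\le m^{1-\eps}$ for some $\eps>0$.
\begin{enumerate}
\item[(i)] Unless FPT $=$ W[1], $\PW$ is in P if and only if $k(m)$ is bounded.
\item[(ii)] If $k(m)\ge m^{\Omega(1)}$, then $\PW$ is NP-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
By the bounds on $k(m)$ and on the scores, the condition on $m$ in Theorem~\ref{thm:sim} holds for all $m$ above a polynomial in $T$.

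(i) The bounded case is the theorem of~\cite{ssw}, or Theorem~\ref{thm:alg}. In the unbounded case, take an instance of $3q$-Clique, and take the least $m$ above this polynomial with $k(m)\ge q+9$. The election has size $f(q)N^{O(1)}$ for a computable $f$. So a polynomial algorithm for $\PW$ would put Clique in FPT.

(ii) Start from a CNF formula and take a polynomially large $m$ with $k(m)\ge S+8$. The election then has polynomial size. Membership in NP follows by guessing a cell for each voter.
\end{proof}

Some upper limit on $k(m)$ is necessary here, since the weighted veto rules of~\cite{imber} are tractable and have $k(m)>m/2$.

\section{Conclusion}

We showed that $\PW$ has the exponent $\kappa k+O(1)$ under every fixed $k$-truncated rule other than $k$-approval. Any algorithm that beats $2^{\omega S}$ for pushdown programs by an exponential factor will therefore speed up all these rules for large $k$. Conversely, a saving linear in $k$ for one family of rules yields such an algorithm. The value of $\kappa$ remains open, and so does the additive constant for an individual rule. Our reduction does not reach values of $k$ that are linear in $m$. It would also be interesting to know whether the quadratic exponent in Theorem~\ref{thm:alg} is necessary when the scores are exponentially large in $m$.

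\end{document}
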